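\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Bf}{B_{\mathrm{fin}}}
\newcommand{\Rf}{R_{\mathrm{fin}}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\wn}[1]{\|#1\|_{\omega}}

\title{Nash equilibria for competing first passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players place seeds on a graph with $N$ vertices, and two first passage percolation processes then compete from these seeds. Antunovi\'c, Dekel, Mossel and Peres determined the outcome on a random regular graph when the seeds are placed uniformly, and asked whether every Nash equilibrium gives essentially the same payoffs. We prove that it does, up to a factor $1+o(1)$ for both players, for all rates and all budgets much larger than $\log N$ and much smaller than $N$.

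The proof does not use the randomness of the graph. Under a spectral condition and a condition on short cycles, we determine the territory that an arbitrary seed set wins against random seeds: it depends on the set only through one number, its capacity. The conditions hold for Ramanujan graphs of large girth, and also for networks with several communities and unequal degrees, such as random lifts. On irregular networks of this kind uniform play is not optimal. Whatever the rates and budgets, both players should seed at random among the vertices of largest nonbacktracking centrality.
\end{abstract}

\section{Introduction}

In first passage percolation with exponential weights, an infection crosses each edge of a graph at a constant rate. In the two type Richardson model of H\"aggstr\"om and Pemantle \cite{HP}, two such infections compete, and each vertex belongs to the first one that reaches it. On infinite graphs the main question is whether both can grow forever. Amir, Elboim and Kozma \cite{AEK} recently proved that on $\mathbb Z^2$ this requires equal rates. On finite graphs the question is how the vertices are divided. Antunovi\'c, Dekel, Mossel and Peres \cite{ADMP} answered it for random regular graphs with uniformly placed seeds.

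Their motivation was the competition of two products in a social network. A firm that knows the network, however, will choose its first customers, and the competition becomes the game introduced by Bharathi, Kempe and Salek \cite{BKS}. The authors of \cite{ADMP} asked for the Nash equilibria of this game on a random regular graph when the budgets are powers of the size of the graph. They proposed the problem of showing that every equilibrium has essentially the payoffs of random play. They also expected strategy to matter on networks whose vertices differ in degree and connectivity. We solve this problem, and we confirm the expectation for a class of networks with finitely many types of vertices.

The method of \cite{ADMP} generates the graph together with the process, which requires seeds that are chosen without looking at the graph. We work instead on a fixed graph, and use the spectrum of its nonbacktracking operator to control all seed sets at once. Much of the work is needed because the loser typically gets a vanishing fraction of the vertices. Its payoff is decided in a small part of the graph, whose location a player can influence.

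\subsection{Description of the process and the results}

Let $G=(V,E)$ be a connected graph with $N$ vertices, and fix rates $\beta,\rho>0$. Blue chooses $k$ vertices and Red chooses $m$ vertices, their \emph{seeds}. They choose simultaneously, both know $G$, and both may randomize. A seed gets the color of its owner, and a fair coin decides if it was chosen by both. Afterwards an uncolored vertex turns blue at rate $\beta$ times the number of its blue neighbors, and red at rate $\rho$ times the number of its red neighbors. Colors never change.

Write $\B_t,\R_t$ for the two colored sets at time $t$, and $\Bf,\Rf$ for their final sizes. The payoffs are $\E\Bf$ and $\E\Rf$, computed with $G$ fixed, and they sum to $N$. Additional seeds never hurt their owner, so allowing smaller seed sets would not change the value of the game. Throughout we assume that
\begin{equation}\label{budget}
\min(k,m)/\log N\to\infty,\qquad \max(k,m)/N\to0 .
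\end{equation}

We first state our result for random regular graphs. For $b,r>0$ put
\begin{equation}\label{Fd}
F_d(b,r)=\int_0^1\frac{\beta x}{\beta x+\rho y}\,d\,q^{d-1}\,\mathrm dq,
\quad\text{where}\quad x+y=q-q^{d-1},\quad (x/b)^{1/\beta}=(y/r)^{1/\rho}.
\end{equation}

\begin{theorem}\label{thm:intro}
Fix $d\ge3$ and assume \eqref{budget}. Let $v_B=NF_d(k/N,m/N)$ and $v_R=N-v_B$. There is a sequence $\varepsilon_N\to0$ such that, with probability tending to one, the random $d$-regular graph on $N$ vertices has the following properties.
\begin{itemize}
\item[i)] In every Nash equilibrium the payoffs are $(1\pm\varepsilon_N)v_B$ and $(1\pm\varepsilon_N)v_R$. The same holds when both players choose uniformly.
\item[ii)] By choosing uniformly, Blue secures at least $v_B-\varepsilon_N\min(v_B,v_R)$ against every strategy of Red. The same holds with the colors exchanged.
\end{itemize}
\end{theorem}

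For example, if $k\sim N^{\alpha_1}$, $m\sim N^{\alpha_2}$ and $(1-\alpha_2)/\rho<(1-\alpha_1)/\beta$, then in every equilibrium Blue gets
\[
(1+o(1))\,N^{\alpha_1+(1-\alpha_2)\beta/\rho}\ \frac\beta\rho\int_0^1\big(t^{1/d}-t^{1-1/d}\big)^{\beta/\rho-1}\,\mathrm dt .
\]

\section{Statements of results}

Fix a square matrix $D$ of nonnegative integers whose row sums are at least $3$. A \emph{$D$-graph} is a finite connected simple graph whose vertices have types, such that every type occurs and each vertex of type $i$ has exactly $D_{ij}$ neighbors of type $j$. Regular graphs are the case of one type.

From now on $E$ is the set of directed edges. The edge $e$ goes from $e^-$ to $e^+$, and its type is the pair of their types. Write $f\to e$ if $f^+=e^-$ and $e$ is not the reversal of $f$. The nonbacktracking operator and its semigroup act on $\mathbb R^E$ by
\[
(Hz)(e)=\sum_{f\to e}z(f),\qquad S_t=e^{t(H-I)} .
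\]
Norms and inner products refer to counting measure. A \emph{type function} is a function of the type of an edge. The orthogonal projection $\Pi$ onto type functions commutes with $H$.

The operator $H$ is irreducible. Let $\nu\ge2$ be its Perron eigenvalue, and put $a=\nu-1$. Let $\varphi,\psi$ be the positive type functions with
\[
H^*\varphi=\nu\varphi,\qquad H\psi=\nu\psi,\qquad \langle\varphi,1\rangle=\langle\varphi,\psi\rangle=N .
\]
The \emph{nonbacktracking centrality} of a vertex is $\theta(v)=\sum_{e^-=v}\varphi(e)$. These objects depend only on $D$. On a $d$-regular graph $a=d-2$ and $\theta\equiv1$. We write $\theta(T)$ for the average of $\theta$ over a set $T$, $\theta_*$ for the maximum of $\theta$, and $V_*$ for the set where it is attained.

\begin{definition}
A sequence of $D$-graphs with $N\to\infty$ vertices is \emph{strongly expanding} if the following hold.
\begin{itemize}
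\item[(E1)] There are constants $C$ and $0<\gamma<a$ such that $\|S_t(I-\Pi)\|_{2\to2}\le Ce^{(a-\gamma)t/2}$ for all $t\ge0$.
\item[(E2)] There are integers $\ell_N$ with $\ell_N/\log\log N\to\infty$ such that every ball of radius $3\ell_N$ contains at most one cycle.
\end{itemize}
\end{definition}

Recall that a random lift of a graph replaces each vertex by $n$ copies, which form one type, and each edge by an independent uniform matching between the copies of its endpoints.

\begin{proposition}\label{prop:ex}
For $d$-regular graphs, {\rm (E1)} holds if the second adjacency eigenvalue satisfies $\limsup\lambda_2<d/2+2-2/d$. In particular it holds for Ramanujan graphs. Conditions {\rm (E1)} and {\rm (E2)} hold with probability tending to one for random $d$-regular graphs, $d\ge3$, and for random lifts of any fixed connected simple graph of minimum degree at least $3$.
\end{proposition}

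The next definition measures the strength of a seed set, without reference to an opponent.

\begin{definition}
For $A\subset V$ let $I_s(A)$ be the set infected at time $s$ by a single rate one infection started from $A$. Let $\mathcal V(s)$ be the expected size at time $s$ of such an infection on the universal cover, started above one uniform vertex. The \emph{capacity} of $A$ is
\[
\capa(A)=\frac{\E|I_s(A)|}{\mathcal V(s)},\qquad\text{where } s=\frac1{2a}\log\frac N{|A|}.
\]
A sequence of sets $A$ is \emph{scattered} if, for each fixed $R$ and all but $o(|A|)$ of the vertices $v\in A$, the ball of radius $R$ around $v$ is a tree and contains no other vertex of $A$.
\end{definition}

It remains to define the function that replaces $F_d$. For $h\colon V\to\{0,1\}$ and $q,z\in\mathbb R^E$ put
\[
(H_{h,q}z)(e)=h(e^-)\sum_{f\to e}z(f)\prod_{g\to e,\ g\ne f}q(g),\qquad
J_{h,q}(z)=\sum_{f\in E}h(f^+)z(f)\prod_{g^+=f^+,\ g\ne f}q(g),
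\]
and consider the system
\begin{equation}\label{ode}
x'=\beta(H_{h,q}-I)x,\qquad y'=\rho(H_{h,q}-I)y,\qquad q'=-\beta x-\rho y .
\end{equation}
By Lemma \ref{lem:F} below, for $h\equiv1$ it has a unique solution $(x^*,y^*,q^*)$ in type functions such that
\begin{equation}\label{eternal}
e^{-a\beta t}x^*_t\to b\psi,\qquad e^{-a\rho t}y^*_t\to r\psi,\qquad q^*_t\to1\qquad\text{as }t\to-\infty .
\end{equation}
We set
\[
F(b,r)=\frac\beta N\int_{-\infty}^\infty J_{1,q^*_t}(x^*_t)\,\mathrm dt .
\]
This function depends only on $D$, $\beta$ and $\rho$. It equals $F_d$ for $d$-regular graphs, and it equals $b/(b+r)$ whenever $\beta=\rho$.

In the next two theorems $G$ runs through a strongly expanding sequence and \eqref{budget} holds. Since the first theorem holds along every sequence of sets $A$, its error terms are uniform in $A$.

\begin{theorem}\label{thm:main}
Let Blue choose an arbitrary set $A$ of $k$ vertices. Let Red choose $m$ vertices uniformly from a nonempty union of types $T$. With $F=F\big(\capa(A)/N,\ \theta(T)m/N\big)$,
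\[
\E\big|\Bf-NF\big|=o(NF)\qquad\text{and}\qquad \E\Rf\ge(1-o(1))\,N(1-F).
\]
\end{theorem}

\begin{theorem}\label{thm:game}
Let $v_B=NF(\theta_*k/N,\theta_*m/N)$ and $v_R=N-v_B$.
\begin{itemize}
\item[i)] By choosing uniformly from $V_*$, Blue secures at least $v_B-o(\min(v_B,v_R))$ against every strategy of Red. The same holds with the colors exchanged.
\item[ii)] In every Nash equilibrium the payoffs are $(1+o(1))v_B$ and $(1+o(1))v_R$.
\item[iii)] Take any strategy with the guarantee in i), for example an equilibrium strategy. Outside an event of probability $o(1)$, its seed set is scattered and all but a fraction $o(1)$ of its seeds lie in $V_*$.
\end{itemize}
\end{theorem}

The eigenvalue equation gives $(\nu^2-1)\varphi(e)=\nu\theta(e^+)-\theta(e^-)$, so $\theta$ is constant only if the degree is constant. Hence, among strongly expanding graphs, uniform play on $V$ is asymptotically optimal exactly on the regular ones.

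\subsection{Remarks and follow up work}

One of the two seed sets in Theorem \ref{thm:main} has to be random, because a set that is known in advance can be surrounded \cite{ADMP}. The capacity plays the role of the effective initial size in \cite{ADMP}, where it is computed for uniform sets and for sets grown with a head start.

We do not treat budgets of order $\log N$ or smaller, budgets of order $N$, or alternating placement of the seeds. Our hypotheses also exclude preferential attachment graphs, for which the game is not solved here.

\subsection{Related work}

Deijfen and van der Hofstad \cite{DH} and Ahlberg, Deijfen and Janson \cite{ADJ} studied the same process on configuration models with general degrees, started from uniformly chosen vertices. The second paper asks what happens when the seeds are selected by degree. Work on the game itself has dealt with approximate best responses \cite{BKS}, with the existence of pure equilibria for deterministic spreading \cite{AFPT}, and with bounds on the efficiency and imbalance of equilibria that hold for all graphs \cite{GK}. We know of no earlier asymptotic formula for the equilibrium payoffs of this process on random regular graphs.

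Several ideas in the proof come from elsewhere. System \eqref{ode} is a system of message passing equations, as used by Karrer and Newman \cite{KN} for one epidemic and by Sun, Saad and Lokhov \cite{SSL} for competing ones. Nonbacktracking centrality was introduced in \cite{MZN}, and was proposed in \cite{RC}, on heuristic and numerical grounds, as a way to find influential spreaders. Lubetzky and Peres \cite{LP} used the nonbacktracking spectrum to transfer the cutoff theorem of \cite{LS} from random regular graphs to Ramanujan graphs. We also use the spine decomposition of branching processes \cite{LPP}, and the martingale in Section \ref{sec:late} is of the kind used by Aldous \cite{Al}.

\section{Coupling with branching walks}\label{sec:coupling}

From now on $G$ runs through a strongly expanding sequence, and $\Delta$ is its maximum degree. The positive constants $c,C$ depend only on $D,\beta,\rho$ and the constants in (E1), unless a subscript shows otherwise. Put $P_t=e^{-at}S_t$. This matrix has nonnegative entries, and its norms on $\ell^1$ and $\ell^\infty$ are at most $C$. Each edge type contains at least $cN$ edges. So the Perron--Frobenius theorem for type functions, together with (E1), gives
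\begin{equation}\label{mix}
\Big\|P_t\Pi z-\frac{\langle\varphi,z\rangle}N\psi\Big\|_\infty\le Ce^{-ct}\frac{\|z\|_1}N,
\qquad \|P_t(I-\Pi)\|_{2\to2}\le Ce^{-(a+\gamma)t/2}.
\end{equation}

We use two constructions of the process. In the first, each directed edge carries independent Poisson processes of blue and red \emph{arrows}, with rates $\beta$ and $\rho$. An arrow colors its head if the head is uncolored and the tail has the color of the arrow. This shows that $\B_t$ increases and $\R_t$ decreases when blue seeds are added or red seeds are removed.

The second construction uses \emph{branching walks}. In a branching walk of rate $\kappa$, a particle on the edge $f$ waits for an exponential time of rate $\kappa$. It then \emph{arrives} at $f^+$, and is replaced by one particle on each $e$ with $f\to e$. A seed $v$ counts as an arrival at $v$ at time $0$, and it creates one particle on each edge leaving $v$. The mean configuration evolves by $S_{\kappa t}$.

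Let $\hat X$ and $\hat Y$ be independent branching walks of rates $\beta$ and $\rho$, started from the blue and the red seeds. A seed is \emph{successful} unless it loses a coin toss. A particle is \emph{real} if it was created by a successful arrival. A later arrival is successful if it is made by a real particle at a vertex with no earlier successful arrival. The successful arrivals color $G$ according to our process. We write $X_t\le\hat X_t$ and $Y_t\le\hat Y_t$ for the real particles, and $X^0_t$ for the blue particles that would be real if there were no red seeds.

\begin{proposition}\label{prop:cap}
Let $|A|=k=o(N)$. If $L\to\infty$ sufficiently slowly, then
\begin{equation}\label{capL}
\capa(A)=e^{-a\beta L}\,\E\langle\varphi,X^0_L\rangle+o(k).
\end{equation}
Moreover $ck\le\capa(A)\le\theta(A)k+o(k)$, and $\capa(A)=\theta(A)k+o(k)$ if and only if $A$ is scattered.
\end{proposition}

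In the two main estimates \eqref{budget} holds, Blue starts from an arbitrary set $A$ of size $k$, and each vertex of $T$ is a red seed independently with probability $m/|T|$. Put
\[
b_t=\frac kNe^{a\beta t},\qquad r_t=\frac mNe^{a\rho t},\qquad \delta_t=b_t+r_t,
\]
and define $t_*$ by $\max(b_{t_*},r_{t_*})=1$. Then $t_*\to\infty$ and $t_*\le C\log N$. Let $(x^*,y^*,q^*)$ be the solution \eqref{eternal} with $b=\capa(A)/N$ and $r=\theta(T)m/N$.

\begin{theorem}\label{thm:window}
For every fixed $K\ge0$,
\[
\E\Big|\,|\B_{t_*+K}|-\beta\int_{-\infty}^{t_*+K}J_{1,q^*_t}(x^*_t)\,\mathrm dt\Big|=o(Nb_{t_*}).
\]
The same holds with $(\R,\rho,y^*,r_{t_*})$ in place of $(\B,\beta,x^*,b_{t_*})$.
\end{theorem}

\begin{theorem}\label{thm:late}
If $b_{t_*}\to0$, then $\E\big(\Bf-|\B_{t_*+K}|\big)\le(Ce^{-cK}+o(1))Nb_{t_*}$ for every sufficiently large fixed $K$.
\end{theorem}

\section{Deducing the main theorems}

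\begin{lemma}\label{lem:F}
For $(b,r)\in[0,\infty)^2\setminus\{0\}$ the solution \eqref{eternal} exists for all times and is unique. With $\delta=be^{a\beta t}+re^{a\rho t}$, it satisfies
\begin{equation}\label{star}
0\le 1-q^*_t\le\min(1,C\delta),\qquad (1-C\delta)\,be^{a\beta t}\psi\le x^*_t\le be^{a\beta t}\psi,\qquad x_t^*\ge0,
\end{equation}
and similarly for $y^*$. We have $1-F=\frac\rho N\int J_{1,q^*}(y^*)\,\mathrm dt$. The functions $F/b$ and $(1-F)/r$ extend to positive analytic functions on $[0,\infty)^2\setminus\{0\}$, and the integrals that define them converge locally uniformly. Finally $F(be^{\beta s},re^{\rho s})=F(b,r)$ for all $s$.
\end{lemma}

\begin{proof}
Write $x^*=be^{a\beta t}\xi$ and $y^*=re^{a\rho t}\zeta$. The problem becomes
\[
\xi_t=\psi-\beta\int_{-\infty}^tP_{\beta(t-s)}(H-H_{1,q^*_s})\xi_s\,\mathrm ds,\qquad
q^*_t=1-\int_{-\infty}^t(\beta x^*_s+\rho y^*_s)\,\mathrm ds,
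\]
with a similar equation for $\zeta$. On a half line $(-\infty,-t']$ with $t'$ large, these equations define a contraction near $(\xi,\zeta)=(\psi,\psi)$ in the supremum norm, uniformly for bounded complex $(b,r)$. So there is a unique solution on this half line, and it is analytic in $(b,r)$. Differentiation shows that
\begin{equation}\label{conserved}
q^*(e)=\prod_{f\to e}q^*(f)+x^*(e)+y^*(e).
\end{equation}
For nonnegative parameters, $\xi$ and $\zeta$ stay positive while $q^*\ge0$, and then $q^*$ stays positive by \eqref{conserved}. Hence the solution is global, and \eqref{star} follows from the integral equations.

The functions $x^*,y^*$ are integrable and have bounded derivatives, so they tend to zero. By \eqref{conserved}, the largest coordinate $\bar q<1$ of $\lim_{t\to\infty} q^*_t$ satisfies $\bar q\le\bar q^2$. Thus $q^*_t\to0$. Once $|q^*|,|x^*|,|y^*|$ are small they remain small, and $e^{a\beta t}\xi$ and $e^{a\rho t}\zeta$ decay exponentially, because every entry of $H_{1,q^*}$ contains a factor $q^*$. This persists for nearby complex parameters, which gives analyticity and locally uniform convergence. The formula for $1-F$ holds because $J_{1,q^*}(\beta x^*+\rho y^*)$ is minus the derivative of $\sum_v\prod_{f^+=v}q^*(f)$. The last identity is a shift of time.
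\end{proof}

For regular graphs \eqref{ode} reads $(\log x^*)'/\beta=(\log y^*)'/\rho=(d-1)(q^*)^{d-2}-1$. Together with \eqref{conserved} and the substitution $q=q^*_t$, this gives $F=F_d$. If $\beta=\rho$, then $\xi=\zeta$ and so $F=b/(b+r)$. In general the lemma shows that $F(b,r)=f(br^{-\beta/\rho})$ for an analytic function $f\colon(0,\infty)\to(0,1)$ with
\begin{equation}\label{ends}
f(z)\sim\sigma_Bz\quad(z\to0),\qquad 1-f(z)\sim\sigma_Rz^{-\rho/\beta}\quad(z\to\infty),
\end{equation}
where $\sigma_B,\sigma_R>0$. So multiplying $b$ or $r$ by $1+o(1)$ multiplies both $F$ and $1-F$ by $1+o(1)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{budget}, outside an event of probability $N^{-2}$ the uniform red set can be placed between two Bernoulli subsets of $T$ with expected sizes $(1\pm o(1))m$. By monotonicity and the preceding remark, it suffices to treat Bernoulli seeds.

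Shift time by $t_*$. By Proposition \ref{prop:cap}, the parameters of $(x^*,y^*,q^*)$ then lie in a compact subset of $[0,\infty)^2\setminus\{0\}$. By Lemma \ref{lem:F}, $F\asymp b_{t_*}$ and $1-F\asymp r_{t_*}$. The two integrals in Theorem \ref{thm:window} equal $NF$ and $N(1-F)$ up to relative errors that vanish as $K\to\infty$, uniformly in $N$. Since $\Rf\ge|\R_{t_*+K}|$, the bound for Red follows.

For Blue, pass to a subsequence on which $b_{t_*}$ converges. If the limit is zero, combine Theorems \ref{thm:window} and \ref{thm:late}. Otherwise $F\asymp1$, and it is enough to note that, by Theorem \ref{thm:window}, the expected uncolored fraction at time $t_*+K$ is small when $K$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:game}]
We first check that $f$ is strictly increasing. A uniform set of $k=o(N)$ vertices is scattered with high probability, since most balls of fixed radius are trees (Lemma \ref{lem:walk}). Its capacity is therefore $k+o(k)$. Given $b,r>0$, take uniform sets with $k\sim Nbe^{-\beta s}$ and $m\sim Nre^{-\rho s}$, where $s\to\infty$ slowly. Theorem \ref{thm:main} gives $\E\Bf/N\to F(b,r)$. Thus $f$ is nondecreasing. It is analytic and not constant, so it is strictly increasing.

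Put $v=\min(v_B,v_R)$, and let Red choose uniformly from $V_*$. Use the first assertion of Theorem \ref{thm:main} if $v=v_B$, and the second if $v=v_R$. Since $\capa(A)\asymp k$, in both cases
\begin{equation}\label{response}
\E\Bf\le NF\big(\capa(A)/N,\theta_*m/N\big)+o(v)
\end{equation}
uniformly in $A$. As $\capa(A)\le(\theta_*+o(1))k$, the right side is at most $v_B+o(v)$. This proves i) for Red, and exchanging the colors proves it for Blue. In a Nash equilibrium each player gets at least what he can secure, and the payoffs sum to $N$. This proves ii).

By strict monotonicity and \eqref{ends}, for each $\varepsilon>0$ there is $\varepsilon'>0$ such that the right side of \eqref{response} is at most $v_B-\varepsilon'v$ whenever $\capa(A)\le(\theta_*-\varepsilon)k$ and $N$ is large. So a mixed strategy that secures $v_B-o(v)$ has $\capa(A)/k\to\theta_*$ in probability. Part iii) now follows from Proposition \ref{prop:cap}.
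\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex} and Theorem \ref{thm:intro}]
Let $G$ be connected and $d$-regular. By \cite[Proposition 3.1]{LP}, the restriction of $H$ to the complement of the constants is unitarily equivalent to a block diagonal matrix with triangular blocks of size at most two. Its diagonal entries are $\pm1$ or roots of $z^2-\lambda z+d-1$, where $\lambda\le\lambda_2$ is an adjacency eigenvalue. Our bound on $\lambda_2$ keeps their real parts below $d/2$, uniformly in $N$. This gives (E1), since $a/2=d/2-1$.

For $d\ge3$ we have $2\sqrt{d-1}<d/2+2-2/d$. With probability tending to one, a random $d$-regular graph has $\lambda_2\le2\sqrt{d-1}+o(1)$ \cite{Fr}, and each of its balls of radius $\frac15\log_{d-1}N$ contains at most one cycle \cite[Lemma 2.1]{LS}. So Theorem \ref{thm:intro} follows from Theorem \ref{thm:game}.

For a random lift we use the theorem of Bordenave and Collins \cite{BC}. It states that the norm of any fixed polynomial with matrix coefficients in independent uniform permutation matrices and their inverses, restricted to the complement of the constants, converges in probability to the norm of the same polynomial in the regular representation of the free group. Hence, for fixed $j$, $\|H^j(I-\Pi)\|$ converges to the norm of $H^j$ on the universal cover.

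On that tree the row sums of $H^j(H^*)^j$ are at most $C(j+1)\nu^j$. Indeed, for a given edge, at most $C\nu^i$ edges have pasts that merge with its past after $i$ steps, and the corresponding entries are at most $C\nu^{j-i}$. Taking $j$ large gives $\|S_t(I-\Pi)\|\le C_\varepsilon e^{(\sqrt\nu-1+\varepsilon)t}$. Since $\sqrt\nu-1<a/2$, this yields (E1), and it also shows that the lift is connected. Finally, the expected number of connected subgraphs with at most $\varepsilon\log N$ edges and more edges than vertices is at most $N^{-1+O(\varepsilon)}$. This gives (E2).
\end{proof}

\section{Proof of the main estimates}

The plan is as follows. Until the density becomes appreciable, the real particles are close to branching walks. During a further bounded time the process is described by \eqref{ode}, and \eqref{mix} brings its solution close to $(x^*,y^*,q^*)$. If one color is rare, these statements must hold as seen from its typical particle. For this reason we follow a blue and a red particle that meet.

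\subsection{Collisions along a spine}

Let $(W_\sigma)_{\sigma\ge0}$ be the Markov chain on $E$ that jumps at rate $\nu$, from $f$ to an edge $e$ with $f\to e$, chosen with probability $\varphi(e)/(\nu\varphi(f))$. Given the jump times, each nonbacktracking path of $n$ steps from $W_0$ has probability of order $\nu^{-n}$. So the transition probabilities of $W$ are within constant factors of the entries of $P_\sigma$.

We say that $W$ \emph{starts from} $A$ if $W_0$ is uniform among the edges leaving $A$, or has a bounded density with respect to that law. Let $M_s(A,v)$ be the expected number of arrivals at $v$ by time $s$ in a rate one branching walk seeded at $A$. Reversing paths shows that $M_s(\{u\},v)=M_s(\{v\},u)$. Put $\ell(\sigma)=\lfloor\min(\sigma/2,\ell_N)\rfloor$.

\begin{lemma}\label{lem:walk}
Let $W$ start from $A$. Then
\begin{equation}\label{visits}
\E M_s(A,W_\sigma^+)\le C|A|e^{as}/N+Ce^{(a-\gamma)s/2-(a+\gamma)\sigma/2},
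\end{equation}
and the ball of radius $\ell(\sigma)$ around $W^+_\sigma$ is a tree except with probability $Ce^{-c\ell(\sigma)}$. If $W$ starts from $V$ instead, then the last term of \eqref{visits} can be omitted and $\ell(\sigma)$ can be replaced by $\ell_N$. All of this remains true if a bounded number of additional jumps is inserted.
\end{lemma}

\begin{proof}
The function $f\mapsto M_s(A,f^+)$ has $\ell^1$ norm at most $C|A|e^{as}$. By (E1), it differs from a type function by at most $C|A|^{1/2}e^{(a-\gamma)s/2}$ in $\ell^2$. The law of $W_\sigma$ is at most $CP_\sigma z/|A|$, where $z$ is the indicator of the edges leaving $A$. Splitting $z$ into $\Pi z$ and $(I-\Pi)z$ and using \eqref{mix} gives \eqref{visits}. An additional jump inserts a factor $H$, which is bounded and commutes with $\Pi$ and $P_\sigma$.

Let $\ell=\ell(\sigma)$. Except with probability $e^{-c\sigma}$, the walk has made at least $2\ell$ steps. Condition on its position $2\ell$ steps before the end. The ball of radius $3\ell$ around that position contains at most one cycle, and the final ball is a tree unless the walk ends within distance $\ell$ of this cycle. Once a nonbacktracking path steps away from the cycle, it keeps doing so. The first $\ell$ of the $2\ell$ steps must therefore go towards the cycle or along it. There are at most two such paths, so the probability is at most $C\nu^{-\ell}$.

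If $W$ starts from $V$, its law at any time is at most $C$ times its stationary law, which is comparable to the uniform law. This gives the remaining claims.
\end{proof}

We call the trajectory of $W$ the \emph{spine}. A \emph{source} at $\sigma'$ is an independent rate one branching walk attached to the spine in one of two ways.
\begin{itemize}
\item A \emph{side source} starts at the vertex where the spine jumps at time $\sigma'$, or at an end of the spine. It has one particle on each edge leaving that vertex, other than those that the spine uses there in either direction. Its start counts as an arrival.
\item A \emph{forward source} starts from one particle on $W_{\sigma'}$ or on its reversal, pointing along the spine towards the vertex under consideration.
\end{itemize}
Consider the vertex $v=W^+_\sigma$, taken just before the jump if there is one at time $\sigma$. We \emph{count} all arrivals at $v$ from side sources attached at other points of the spine. We count an arrival from a forward source unless it uses the edge by which the spine leads from that source into $v$.

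\begin{lemma}\label{lem:source}
If a source at $\sigma'$ runs for a time $s\le|\sigma-\sigma'|+K$, then its expected number of counted arrivals at $v$ is at most
\[
Ce^{as}/N+C_Ke^{-c|\sigma-\sigma'|-c\ell(\sigma)} .
\]
If $W$ starts from $V$, then $\ell(\sigma)$ can be replaced by $\ell_N$.
\end{lemma}

\begin{proof}
Let $\ell=\ell(\sigma)$ and let $\eta>0$ be small. Suppose that $|\sigma-\sigma'|\ge\eta\ell$. Condition on the spine at the earlier of the two times, and apply \eqref{visits} to a single vertex, using the symmetry of $M_s$. This gives the bound $Ce^{as}/N+C_Ke^{-\gamma|\sigma-\sigma'|}$, which suffices.

Now suppose that $|\sigma-\sigma'|<\eta\ell$. In a tree there are no counted arrivals. So a counted arrival requires that the ball of radius $\ell$ around $v$ is not a tree, or that the arriving lineage and the spine between $\sigma'$ and $\sigma$ have at least $\ell$ edges together. The first case contributes at most $Ce^{as-c\ell}$. By an exponential Markov inequality, the second contributes at most $Ce^{-\ell+C(s+|\sigma-\sigma'|)}$. For small $\eta$ both are at most $C_Ke^{-c\ell}$, with a smaller $c$.
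\end{proof}

We now connect the spine with the branching walks. In a branching walk of rate $\kappa$, the expected number of particles at time $t$ with a given ancestral path of $n$ steps and given jump times has density
\[
\kappa^ne^{-\kappa t}=e^{a\kappa t}\,\nu^{-n}\,(\kappa\nu)^ne^{-\kappa\nu t}.
\]
Thus an expected sum over particles is, up to constant factors, the initial number of particles times $e^{a\kappa t}$ times an expectation in which the lineage is $(W_{\kappa u})_{u\le t}$. In that expectation the other descendants of the same seed form side sources. The remaining seeds give independent branching walks, dominated by the original ones. For Bernoulli seeds this uses their independence. A sum over the jumps of the spine is an integral over the time of one inserted jump, because the jump times form a Poisson process.

Call an arrival a \emph{collision} if there was an earlier arrival at the same vertex. Call a set \emph{$R$-sparse} if the balls of radius $R$ around its vertices are disjoint trees.

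\begin{lemma}\label{lem:one}
Consider a rate one branching walk seeded at $A$, and let $s\le C\log N$. The expected number of arrivals by time $s$ that are collisions after time $L$, or descend from such collisions, is at most
\[
C|A|e^{as}\big(|A|e^{as}/N+e^{-cL}+o(1)\big).
\]
Moreover there are constants $R_1,c_1>0$ such that the following hold for large $N$.
\begin{itemize}
\item[i)] Let $A$ be $R_1$-sparse, $s\ge2$ and $|A|e^{as}\le c_1N$. Then the expected number of arrivals in $T$ by time $s$ that are not collisions and do not descend from collisions is at least $c_1|A|e^{as}$.
\item[ii)] The $(2R_1+1)$-neighborhood of any set $A$ contains an $R_1$-sparse set of size at least $c_1|A|$.
\end{itemize}
\end{lemma}

\begin{proof}
Each arrival increases the number of particles. So it suffices to count the particles at time $s$ whose lineage has a collision after time $L$. Consider a jump of the spine at time $\sigma$. Apply \eqref{visits} to the other seeds, and integrate Lemma \ref{lem:source} over the side sources at $\sigma'<\sigma$, which have run for time $\sigma-\sigma'$. The expected number of earlier arrivals at the vertex of the jump is at most $C|A|e^{a\sigma}/N+Ce^{-c\ell(\sigma)}$. Integrate over $L\le\sigma\le s$, and note that $e^{-c\ell_N}\log N\to0$.

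For i), the expected number of all arrivals in $T$ is at least $c|A|e^{as}$. Fix $L$ so large that the term $e^{-cL}$ is negligible in comparison. If $A$ is $R_1$-sparse, a collision on the spine before time $L$ requires two lineages with at least $R_1$ steps in total. Summing over paths bounds its probability by $\sum_{j\ge R_1}C_L^j/j!$, which is small for large $R_1$. Finally take $c_1$ small.

For ii), the proof of Lemma \ref{lem:walk} shows, for large $R_1$, that each vertex is within distance $2R_1+1$ of a vertex whose $R_1$-ball is a tree. Select among these vertices greedily.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cap}]
We may take $\beta=1$. Let $s$ be as in the definition of the capacity, and let $L\to\infty$ with $s-L\to\infty$. Lemma \ref{lem:one} gives
\[
\E|I_s(A)|=\int_L^s\big\|S_{u-L}\,\E X^0_L\big\|_1\,\mathrm du+o(ke^{as}),
\qquad\text{while}\qquad \mathcal V(s)=1+\frac1N\int_0^s\|S_u1\|_1\,\mathrm du .
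\]
By \eqref{mix}, the ratio satisfies \eqref{capL}. Since $\E\langle\varphi,\hat X_L\rangle=\theta(A)ke^{aL}$, the upper bound follows.

If $A$ is scattered, then for fixed $L$ the expected number of particles that are not real at time $L$ is $o(k)$, so the upper bound is attained. Conversely, suppose that the $R$-ball of a seed contains a cycle or another seed. Then some nonbacktracking path of length at most $2R+1$ from this seed revisits a vertex or ends at another seed. Particles whose lineage has completed this path are not real, and they contribute at least $c_Re^{aL}$ to $\E\langle\varphi,\hat X_L\rangle$. So the upper bound can be attained only if there are $o(k)$ such seeds.

For the lower bound take the sparse set from Lemma \ref{lem:one} ii), with at most $k$ vertices. Each of its vertices is infected by time $1$ with probability at least $c$. Apply part i) to those that are.
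\end{proof}

\subsection{The linear stage}

Fix $K_0>K_1>0$ and $K\ge0$, and put
\[
t_0=t_*-K_0,\qquad t_1=t_*-K_1,\qquad t_2=t_*+K .
\]
Terms $o(1)$ tend to zero as $N\to\infty$ with these three constants fixed. Let $h$ be the indicator of the vertices that are uncolored at time $t_0$, and write $h^\pm(e)=h(e^\pm)$. Let $(x,y,q)$ solve \eqref{ode} for $t\ge t_0$, starting from $(X_{t_0},Y_{t_0},1)$.

This solution describes the process on the universal cover. Lift the state at time $t_0$ to the cover and continue with independent clocks. For an edge $e$, suppress transmission along its reversal. Then $x_t(e)$ and $y_t(e)$ are the probabilities that $e$ carries a real blue or red particle at time $t$, and $q_t(e)$ is the probability that no real particle has arrived along $e$ since $t_0$. Indeed, the branches entering an uncolored vertex evolve independently until one of them transmits, which gives \eqref{ode}. For the same reason, $\beta J_{h,q}(x)$ is the sum over $v\in V$ of the probability densities for a lift of $v$ to turn blue.

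\begin{lemma}\label{lem:local}
We have $\E\big|\,|\B_{t_2}|-|\B_{t_1}|-\beta\int_{t_1}^{t_2}J_{h,q}(x)\,\mathrm dt\big|=o(Nb_{t_*})$, and similarly for red.
\end{lemma}

\begin{proof}
Condition on the state at time $t_0$, and use arrows afterwards. Let $\chi_v$ indicate that $v$ turns blue during $(t_1,t_2]$. Let $\chi^R_v$ be the same indicator when only the arrows in the $R$-ball of $v$ are used. If $v$ is at distance $j$ from $\B_{t_0}$, then $\chi_v\ne\chi_v^R$ requires a chronological path of at least $n=\max(j,R)$ arrows ending at $v$. This has probability at most $(C(K+K_0))^n/n!$. There are at most $\Delta^j|\B_{t_0}|$ such vertices. So the total expected error is at most $\varepsilon_R|\B_{t_0}|$, where $\varepsilon_R\to0$. The same holds on the cover.

The variable $\chi^R_v$ vanishes unless $j\le R$, and it has the same law in $G$ and on the cover if the $R$-ball of $v$ is a tree. The number of remaining vertices is at most $C_R$ times the number of blue arrivals by time $t_0$ at vertices whose $2R$-ball is not a tree. By Lemma \ref{lem:walk} this has expectation $o(Nb_{t_0})$. Finally, the $\chi^R_v$ have a bounded range of dependence, so their sum has variance at most $C_R|\B_{t_0}|$. We have $\E|\B_{t_0}|\le CNb_{t_*}$ and $Nb_{t_*}\to\infty$. Let $N\to\infty$ and then $R\to\infty$.
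\end{proof}

Let $L\to\infty$ sufficiently slowly, and let $X^L_t\le\hat X_t$ consist of all descendants of the particles in $X^0_L$. For $t\ge t_0$ define the linear fields
\[
\hat x_t=S_{\beta(t-t_0)}\hat X_{t_0},\qquad x^L_t=S_{\beta(t-t_0)}X^L_{t_0},\qquad \hat y_t=S_{\rho(t-t_0)}\hat Y_{t_0}.
\]
Then $x\le\hat x$ and $y\le\hat y$. The pair $(\hat x,x^L)$ is independent of $\hat y$.

\begin{lemma}\label{lem:flat}
Put $\kappa=\capa(A)/k$. At time $t=t_1$,
\begin{gather}
\E\|\Pi x^L_t/b_t-\kappa\psi\|_\infty=o(1),\qquad \E\|\Pi\hat y_t/r_t-\theta(T)\psi\|_\infty=o(1),\label{flat1}\\
\frac1N\E\|(I-\Pi)x^L_t/b_t\|_2^2\le\frac{Ce^{-c(K_0-K_1)}}{b_t},\qquad
\max_e\E\big(\hat y_t(e)/r_t-\theta(T)\psi(e)\big)^2\le\frac{Ce^{-c(K_0-K_1)}}{r_t}+o(1).\label{flat2}
\end{gather}
\end{lemma}

\begin{proof}
The quadratic variation of the martingale $u\mapsto\langle\hat X_u,S^*_{\beta(t-u)}g\rangle$ gives
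\begin{equation}\label{var}
\operatorname{Var}\langle\hat X_t,g\rangle\le C\int_0^t\big\langle\E\hat X_u,\,(I+H^*)(S^*_{\beta(t-u)}g)^2\big\rangle\,\mathrm du .
\end{equation}
The same bound holds for the expected conditional variance of $\langle X^L_t,g\rangle$ given $X^0_L$. For $\hat Y$ the seeds contribute an additional term $Cr_0\|S^*_{\rho t}g\|_2^2$.

When $g$ is the indicator of a type, the standard deviations are at most $CNb_t/\sqrt k$ and $CNr_t/\sqrt m$. For fixed $L$, the finite range approximation in the proof of Lemma \ref{lem:local} shows that $\langle\varphi,X^0_L\rangle$ is within $o(k)$ of its mean in $L^1$. This persists if $L\to\infty$ slowly. Now \eqref{flat1} follows from \eqref{mix} and \eqref{capL}.

Each row and each column of $S_s$ has squared $\ell^2$ norm at most $Ce^{2as}/N+Ce^{(a-\gamma)s}$. Sum \eqref{var} over the indicators $g$ of single edges, and bound $\|\E\hat X_{t_0}\|_2$ by \eqref{mix}. This gives $\E\|\hat X_{t_0}\|_2^2\le CNb_{t_0}$. Applying (E1) to $X^L_{t_0}$ proves the first bound in \eqref{flat2}. For the second we use $\E\hat Y_u(f)\le Cr_u$, valid for every $f$. The red version of \eqref{var} then gives
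\[
\operatorname{Var}\hat y_{t_1}(e)\le Cr_{t_1}^2/m+Cr_{t_1}e^{-\gamma\rho(t_1-t_0)},
\]
and $\E\hat y_{t_1}/r_{t_1}\to\theta(T)\psi$ by \eqref{mix}.
\end{proof}

Particles that meet at a vertex are paired by the symmetric form
\[
[z,z']=\sum_{f\ne g,\ f^+=g^+}z(f)z'(g),\qquad\text{which satisfies}\qquad [Hz,z']=[z,Hz'].
\]
A \emph{weight} is one of the three functions $\omega=1/N$, $\omega=\hat x_{t_1}/(Nb_{t_1})$ and $\omega=\hat y_{t_1}/(Nr_{t_1})$.

\begin{lemma}\label{lem:loss}
Uniformly in $\tau\ge0$, at time $t=t_1$,
\begin{equation}\label{loss}
\frac{\E\|x_t-x^L_t\|_1}{Nb_t}+\frac{\E\|\hat y_t-y_t\|_1}{Nr_t}
+\frac{\E\big[|x_t-x^L_t|,P_\tau\hat y_t\big]+\E\big[P_\tau\hat x_t,\hat y_t-y_t\big]}{Nb_tr_t}\le C\delta_t+o(1).
\end{equation}
Moreover, for every weight $\omega$ and all $t\in[t_0,t_2]$, uniformly in $\tau\ge0$,
\begin{equation}\label{ahead}
\E\langle P_\tau\omega,1-h^+\rangle\le C\delta_{t_0}+o(1),\qquad
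\E\Big[P_\tau\omega,\int_{t_0}^t\hat x_u\,\mathrm du\Big]\le Cb_t+o(1),
\end{equation}
and the second bound also holds with $(\hat y,r_t)$ in place of $(\hat x,b_t)$.
\end{lemma}

\begin{proof}
Expand the semigroup in paths and jump times. Then $\hat x_{t_1}$ is a sum over lineages that belong to the branching walk until time $t_0$ and are prolonged independently afterwards. So is $\hat y_{t_1}$. In the spine picture, the side sources are attached up to time $t_0$. The actual descendants of the distinguished particle after time $t_0$ form a forward source. A blue spine starts from $A$. A red spine starts from $V$, because each vertex is a red seed with probability at most $Cr_0$.

The two bracket terms in \eqref{loss} are sums over a blue and a red lineage, joined by a path of duration $\tau$ and one further step. Read the blue lineage forwards, then the joining path, and then the red lineage backwards. The result is a single nonbacktracking path, and its last vertex is a red seed with probability at most $Cr_0$ wherever it lies. So these sums are at most $CNb_{t_1}r_{t_1}$ times an expectation for one spine. This spine starts from $A$, has duration $(\beta+\rho)t_1+\tau$, and carries the sources of both lineages.

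Let $v$ be the vertex of a jump of either lineage at time $u\le t_1$, and let $\sigma$ be the corresponding time of the spine. Let $n(v,u)$ be the number of arrivals at $v$ before time $u$ that come from other seeds or are counted arrivals from sources. A blue source attached at time $u'\le u$ has run for $\beta(u-u')$ units of rate one time. This is at most its distance from $v$ along the spine, whichever lineage contains $v$. The same holds for red sources. If the spine starts from $A$, then also $\beta u\le\sigma$. The other red seeds contribute at most $Cr_u$ at every vertex. Lemmas \ref{lem:walk} and \ref{lem:source} therefore give
\begin{equation}\label{nvu}
\E\,n(v,u)\le Cb_u+Cr_u+Ce^{-c\ell(\sigma)},
\end{equation}
where the first term comes from blue arrivals and the second from red ones. For a single red spine, $\ell(\sigma)$ is replaced by $\ell_N$.

Now solve the linear equation for $x$ in \eqref{ode} by the same expansion. It shows that $x_{t_1}$ is the same sum as $\hat x_{t_1}$, with a coefficient for each lineage. This coefficient is the indicator that the lineage is real at time $t_0$, times a factor $h(v)\prod_gq_u(g)$ for each later jump. Here $u$ and $v$ are the time and the vertex of the jump, and $g$ runs over the edges into $v$ that the lineage does not use there in either direction. In $x^L_{t_1}$ the coefficient is the indicator that the ancestor at time $L$ belongs to $X^0_L$.

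The number $1-h(v)$ is at most the number of arrivals at $v$ by time $t_0$. Also
\begin{equation}\label{qbound}
1-q_u(g)\le\int_{t_0}^u(\beta\hat x_s+\rho\hat y_s)(g)\,\mathrm ds,
\end{equation}
and the right side is the conditional expected number of arrivals along $g$ during $(t_0,u]$. So the expected absolute difference of the two coefficients is at most
\[
\pr(\text{the ancestor at time $L$ lies in exactly one of }X_L,X^0_L)+\E\sum_{\text{jumps in }(L,t_1]}n(v,u).
\]
By \eqref{nvu}, the second term is at most $C\delta_{t_1}+Ce^{-cL}+Ct_*e^{-c\ell_N}$.

For the first term fix $L$, and compare the processes with and without red. Initially they disagree only at red seeds. Each vertex creates real particles at most once in each process. So a disagreement about the successful arrival at a vertex crosses each edge at a bounded rate, also under the spine law. For fixed $R$, the probability that a red seed lies within distance $R$ of $W_0^-$ is $o(1)$. For the Bernoulli seeds this holds because $r_0\to0$. For the seed at the far end of the spine it follows from \eqref{visits}, applied to one vertex with $s=1$. Hence the first term is $o(1)$ for fixed $L$, and so also when $L\to\infty$ slowly.

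For $\hat y-y$ the argument is the same, except that there is no first term and the sum covers all jumps of the red lineage. We also include its initial vertex, in case that vertex is a blue seed. On a joint spine all of these points have $\sigma\ge\beta t_1$. Since $t_*e^{-c\ell(\beta t_1)}\to0$, the sum is at most $C\delta_{t_1}+o(1)$. This proves \eqref{loss}.

For $\omega=1/N$ the bounds \eqref{ahead} are immediate. For the other weights, prolong the lineage by the time $\tau$ and let $v$ be the head of its last edge. The left sides are at most constant multiples of $\E\,n(v,t_0)$ and of the blue or red part of $\E\,n(v,t)$. Here we use that the form $[\cdot,\cdot]$ excludes the last edge of the spine. The running time of a source now exceeds its distance from $v$ by at most $C(K+K_1)$. So \eqref{nvu} still holds, with a larger constant in its last term only, and that term is $o(1)$.
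\end{proof}

\subsection{The nonlinear stage}

\begin{proof}[Proof of Theorem \ref{thm:window}]
Pass to a subsequence on which $b_{t_*}$ and $r_{t_*}$ converge. Call a color \emph{minor} if its limit is zero, and \emph{major} otherwise. At most one color is minor. Call a quantity \emph{negligible} if it tends to zero when $N\to\infty$, then $K_0\to\infty$, and then $K_1\to\infty$, with $K$ fixed. Since $\delta_{t_1}\le2e^{-cK_1}$, the quantity $(t_2-t_1)\delta_{t_1}$ is negligible.

Let $\omega$ be either $1/N$ or the weight of the minor color. For a random function $z$ on $E$ put
\[
\wn z=\sup_{\tau\ge0}\E\big[P_\tau\omega,|z|\big].
\]
This seminorm is monotone in $|z|$, and $\wn1\le C$ and $\wn{P_sz}\le\wn z$. Since $H\le CP_1$ entrywise, also $\wn{Hz}\le C\wn z$. For $\omega=1/N$ it is comparable to $\E\|z\|_1/N$. By \eqref{ahead}, \eqref{qbound} and \eqref{star},
\begin{equation}\label{init}
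\wn{1-h^-}+\wn{q_{t_1}-q^*_{t_1}}\le C\delta_{t_1}+o(1).
\end{equation}

Let $\mathcal D(t)$ be the sum, over the major colors, of the corresponding terms among
\[
\sup_{t_1\le s\le t}\wn{x_s-x^*_s}/b_s,\qquad \sup_{t_1\le s\le t}\wn{y_s-y^*_s}/r_s .
\]
We claim that $\mathcal D(t_1)$ is negligible. By \eqref{loss} we may replace $x$ by $x^L$ and $y$ by $\hat y$. By \eqref{star} we may replace $x^*_{t_1}/b_{t_1}$ by $\kappa\psi$ and $y^*_{t_1}/r_{t_1}$ by $\theta(T)\psi$. The remaining field of a major color is independent of $\omega$. If this color is red, use the second bound in \eqref{flat2}, which holds at every edge. If it is blue, then $\E\omega\le C/N$ pointwise, and we use \eqref{flat1} and the first bound in \eqref{flat2}. In both cases the denominator in \eqref{flat2} is bounded below in terms of $K_1$, because the color is major. This proves the claim.

We have $0\le H_{h,q}\le H$ entrywise, and
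\[
|(H_{h,q}-H_{1,q^*})x^*_t|\le Cb_t\big(1-h^-+H|q_t-q^*_t|\big).
\]
So Duhamel's formula gives
\[
\frac{|x_t-x^*_t|}{b_t}\le P_{\beta(t-t_1)}\frac{|x_{t_1}-x^*_{t_1}|}{b_{t_1}}
+C\int_{t_1}^tP_{\beta(t-s)}\big(1-h^-+H|q_s-q^*_s|\big)\,\mathrm ds,
\]
and similarly for $y$. In the equation for $q-q^*$, a minor color contributes $o(1)$ by \eqref{ahead} and \eqref{star}. With \eqref{init} we obtain, for $t_1\le t\le t_2$,
\begin{align*}
\wn{q_t-q^*_t}&\le C\delta_{t_1}+C\delta_t\mathcal D(t)+o(1),\\
\mathcal D(t)&\le\mathcal D(t_1)+C(t_2-t_1)\delta_{t_1}+o(1)+C\int_{t_1}^t\delta_s\mathcal D(s)\,\mathrm ds .
\end{align*}
The integral $\int_{-\infty}^{t_2}\delta_s\,\mathrm ds$ is bounded in terms of $K$ alone. By Gronwall's inequality,
\begin{equation}\label{negl}
\mathcal D(t_2)\quad\text{and}\quad\int_{t_1}^{t_2}\wn{q_t-q^*_t}\,\mathrm dt\quad\text{are negligible.}
\end{equation}

We finish the proof for blue, the proof for red being identical. If blue is major, then
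\[
|J_{h,q}(x)-J_{1,q^*}(x^*)|\le\|x-x^*\|_1+Cb_t\big(\|q-q^*\|_1+\|1-h^-\|_1\big),
\]
and we apply \eqref{init} and \eqref{negl} with $\omega=1/N$.

If blue is minor, take its weight $\omega$, so that $x_t\le Nb_tP_{\beta(t-t_1)}\omega$. Then
\[
\E\|(H_{h,q}-H_{1,q^*})x_t\|_1+\E|J_{h,q}(x_t)-J_{1,q^*}(x_t)|\le CNb_t\big(\wn{q_t-q^*_t}+\delta_{t_0}+o(1)\big).
\]
The operator $H_{1,q^*}$ commutes with $\Pi$, so
\[
(\Pi x-x^*)'=\beta(H_{1,q^*}-I)(\Pi x-x^*)+\beta\Pi(H_{h,q}-H_{1,q^*})x .
\]
The quantity $\E\|\Pi x_t-x^*_t\|_1/(Nb_t)$ is negligible at $t=t_1$, by \eqref{loss}, \eqref{flat1} and \eqref{star}. By Duhamel's formula in $\ell^1$ and \eqref{negl}, it is negligible uniformly on $[t_1,t_2]$. We also have $J_{1,q^*}(x)=J_{1,q^*}(\Pi x)$.

In both cases we conclude that $\E\int_{t_1}^{t_2}|J_{h,q}(x)-J_{1,q^*}(x^*)|\,\mathrm dt$ is a negligible multiple of $Nb_{t_*}$. So are $\E|\B_{t_1}|$ and $\int_{-\infty}^{t_1}J_{1,q^*}(x^*)\,\mathrm dt$, which are at most $CNb_{t_1}$. Lemma \ref{lem:local} completes the proof.
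\end{proof}

\section{Dynamics at late times}\label{sec:late}

We now prove Theorem \ref{thm:late}, so $b_{t_*}\to0$ and $r_{t_*}=1$. We must exclude that Blue keeps growing in a region that Red has missed, or that Blue has sealed off.

First note that $G$ is an expander: at least $c|U|$ edges leave any set $U$ with $|U|\le N/2$. Indeed, let $z$ be the indicator of the edges with head in $U$. For a large constant $t$, \eqref{mix} gives $\langle P_tz,1-z\rangle\ge c|U|$. So the stationary chain $W$ passes from $U$ to its complement within time $t$ with probability at least $c|U|/N$, while it uses any given edge with probability at most $C/N$.

We use the arrow construction. Let $\mathcal F_t\supset\B_t$ be the set reached from $A$ by time $t$ along chronological paths of blue arrows, ignoring Red. It is dominated by a branching walk, so $\E|\mathcal F_t|^2\le C(Nb_t)^2$ by \eqref{var}. Write $\pr'$ and $\E'$ for conditioning on all blue arrows.

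\begin{lemma}\label{lem:hit}
There is a set $Z$, determined by the blue arrows, with $\E|Z|^2\le C(Nb_{t_*})^2$ and the following property. If $U$ is $R_1$-sparse, disjoint from $Z$ and $|U|\le c_1m$, then
\[
\pr'(U\cap\R_{t_*}=\emptyset)\le e^{-c|U|}.
\]
\end{lemma}

\begin{proof}
We grow a set $U_s$ backwards in time from $U_0=U$. A red arrow from $w$ into $U_s$ at time $t_*-s$ adds $w$ to the set, provided that $w\notin\mathcal F_{t_*-s}$. Suppose that $U$ is disjoint from $\mathcal F_{t_*}$. If $U_{t_*}$ contains a red seed, then following the arrows forwards shows that $U$ meets $\R_{t_*}$. The set $U_s$ dominates the arrivals of a branching walk of rate $\rho$ from $U$, in which a particle is removed when it makes a collision or arrives at a time $s'$ in $\mathcal F_{t_*-s'}$.

Let $z_t$ be the indicator of the edges with head in $\mathcal F_t$, and put
\[
\Gamma(v)=\sum_{e^-=v}\int_0^{t_*}(P^*_{\rho s}z_{t_*-s})(e)\,\mathrm ds,\qquad \Xi=|\mathcal F_{t_*}|+\int_0^{t_*}|\mathcal F_t|\,\mathrm dt .
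\]
A spine from $v$ meets the blue obstacles with probability at most $C\Gamma(v)$. By \eqref{mix}, $\|\Gamma\|_2\le C\Xi/\sqrt N+C\sqrt\Xi$. For a small constant $\varepsilon$ let $Z=\mathcal F_{t_*}\cup\{\Gamma>\varepsilon\}$. Since $|Z|\le N$, we get $|Z|\le C_\varepsilon\Xi$, which proves the bound on $\E|Z|^2$.

Let $U$ be as in the statement. Since $e^{a\rho t_*}=N/m$, Lemma \ref{lem:one} i) shows that $\E'|U_{t_*}\cap T|\ge c|U|N/m$ if $\varepsilon$ is small. So the martingale
\[
\mathcal M_s=\frac m{|T|}\,\E'\big(|U_{t_*}\cap T|\ \big|\ U_s\big)
\]
has $\mathcal M_0\ge c|U|$. The set grown from a union is the union of the sets grown from its parts. Hence adding a vertex at time $s$ changes $\mathcal M$ by an amount in $[0,Ce^{-a\rho s}]$. The predictable variation therefore satisfies $\langle\mathcal M\rangle_{t_*}\le C\int_0^{t_*}e^{-2a\rho s}|U_s|\,\mathrm ds$.

The process $|U_s|$ is dominated by the size of a branching walk $\hat U_s$ of rate $\rho$ from $U$. Put $\Lambda_s=e^{-2a\rho s}\langle\varphi,\hat U_s\rangle$. It has drift $-a\rho\Lambda_s$, and it makes jumps of size at most $Ce^{-2a\rho s}$ at rate $\rho\|\hat U_s\|_1$. So $\exp\big(\lambda\Lambda_s+\frac{\lambda a\rho}2\int_0^s\Lambda_u\,\mathrm du\big)$ is a supermartingale for all small $\lambda>0$. It follows that $\E'\exp(2\lambda^2\langle\mathcal M\rangle_{t_*})\le e^{C\lambda^2|U|}$ for small $\lambda$.

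The jumps of $\mathcal M$ are nonnegative, so $\exp(-2\lambda\mathcal M_s-2\lambda^2\langle\mathcal M\rangle_s)$ is a supermartingale. The red seeds are independent of the arrows. By the Cauchy--Schwarz inequality, for small $\lambda\le1$,
\[
\pr'(U\cap\R_{t_*}=\emptyset)\le\E'e^{-\lambda\mathcal M_{t_*}}\le e^{-\lambda\mathcal M_0+C\lambda^2|U|}\le e^{-c|U|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:late}]
We will choose constants $M$, $R$ and $K'$, in this order. Let $Z^+$ be the $R$-neighborhood of $Z\cup\mathcal F_{t_*+K'}$, and let $n_0=\lceil\log_2N\rceil$. We claim that every set $U$ of $n\le n_0$ vertices outside $Z^+$ satisfies
\begin{equation}\label{boost}
\pr'(U\text{ is entirely uncolored at time }t_*+K')\le(2\Delta)^{-2n}.
\end{equation}

By expansion and Lemma \ref{lem:one} ii), there is $R=R(M)\ge1$ such that the $R$-neighborhood of $U$ contains an $R_1$-sparse set of $2Mn$ vertices. Join each of them to $U$ by a path of length at most $R$. These paths avoid $Z\cup\mathcal F_{t_*+K'}$. Divide $(t_*,t_*+K']$ into $R$ equal intervals, and call a directed edge \emph{slow} if it has no red arrow in one of them. Edges are slow independently, with a probability $p$ that tends to zero as $K'\to\infty$.

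Each edge lies on at most $\Delta^{R+1}$ of the paths. So the probability that more than $Mn$ paths contain a slow edge is at most $2^{2MRn}p^{Mn/\Delta^{R+1}}$. Otherwise at least $Mn$ paths have no slow edge, and if $U$ stays uncolored then none of their starting points is red at time $t_*$. Slow edges are determined by red arrows after time $t_*$, and $2Mn_0\le c_1m$ by \eqref{budget}. So Lemma \ref{lem:hit} bounds the probability of this second case by $e^{-cMn}$. Taking $M$ and then $K'$ large proves \eqref{boost}.

Let $Q$ be the union of those components of the uncolored set at time $t_*+K'$ that meet $Z^+$. Every vertex that turns blue later belongs to $Q$. Each vertex of $Q\setminus Z^+$ is the end of a self-avoiding uncolored path outside $Z^+$ that starts next to $Z^+$. There are at most $|Z^+|\Delta^n$ possible paths with $n$ vertices. If one with $n_0$ vertices is uncolored, we bound $|Q|$ by $N$. By \eqref{boost} and Minkowski's inequality,
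\[
(\E'|Q|^2)^{1/2}\le|Z^+|\Big(1+\sum_{n\ge1}2^{-n}+N2^{-n_0}\Big)\le3|Z^+| .
\]
Thus $\E|Q|^2\le C(Nb_{t_*})^2$. The event $|Q|>N/2$ therefore contributes at most $CNb_{t_*}^2=o(Nb_{t_*})$ to $\E|Q|$.

On the event $|Q|\le N/2$, let $Q_t$ be the part of $Q$ that is still uncolored at time $t\ge t_*+K'$. Every edge leaving $Q_t$ leads to a colored vertex, so by expansion $Q_t$ loses vertices at rate at least $c|Q_t|$. Hence, for $K\ge K'$,
\[
\E\big(\Bf-|\B_{t_*+K}|\big)\le e^{-c(K-K')}\E|Q|+o(Nb_{t_*})\le(Ce^{-cK}+o(1))Nb_{t_*}.\qedhere
\]
\end{proof}

\end{document}
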